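\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{theorem}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\theorembodyfont{\upshape}
\newtheorem{defn}[prop]{Definition}
\newtheorem{example}{Example}
\newenvironment{pf}{\begin{trivlist}\item[]{\sc Proof.}}%
            {\nolinebreak $\Box$ \end{trivlist}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Se}{\mathbf{\Sigma^{e}}}
\newcommand{\ee}{\mathbf{e}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}

\title{A Short Computation of the Orbifold Chow Ring of\\
Simplicial Toric Stack Bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

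\begin{document}
\sloppy \maketitle

\begin{abstract}
We give a short proof of Jiang's presentation of the orbifold Chow
ring of a toric stack bundle. A ring of monomials with fractional
exponents maps onto the orbifold Chow ring, and excision gives the
kernel. The proof applies to every simplicial fan and every smooth
base, and it also computes the ring with integer coefficients.
\end{abstract}

\section{Introduction}

The orbifold Chow ring of Abramovich, Graber and Vistoli \cite{AGV}
is the algebraic form of Chen-Ruan cohomology \cite{CR}. Borisov,
Chen and Smith \cite{BCS} expressed it in terms of the stacky fan for
a complete toric Deligne-Mumford stack. Jiang \cite{J} extended their
formula to bundles of such stacks over a smooth variety. The purpose
of this paper is to prove Jiang's theorem directly from the
definitions.

Let $N$ be a finitely generated abelian group of rank $d$, put
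$M=\Hom(N,\Z)$, and write $\overline{c}$ for the image of $c\in N$ in
$N_{\Q}=N\otimes\Q$. Let $\Sigma$ be a simplicial fan in $N_{\Q}$
with rays $\rho_{1},\ldots,\rho_{n}$. Choose $b_{1},\ldots,b_{m}\in
N$, $m\geq n$, such that $\overline{b}_{i}$ spans $\rho_{i}$ for
$i\leq n$ and the resulting map $\beta^{e}:\Z^{m}\to N$ has finite
cokernel. The triple $\Se=(N,\Sigma,\beta^{e})$ is an \emph{extended
stacky fan}. As recalled in Section 2, it gives an open set
$Z\subseteq\C^{m}$ and a diagonalizable group $G$ acting on $Z$
through $(\C^{\times})^{m}$. The \emph{toric stack bundle} attached
to a principal $(\C^{\times})^{m}$-bundle $P\to B$ is
$$\X={}^{P}\X(\Se)=[(P\times_{(\C^{\times})^{m}}Z)/G].$$
For $\theta\in M$, denote by $\xi_{\theta}$ the line bundle on $B$
associated to $P$ and the character
$t\mapsto\prod_{i=1}^{m}t_{i}^{\theta(b_{i})}$.

The deformed group ring $\Q[N]^{\Se}$ has a basis element $y^{c}$ for
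each $c\in N$ with $\overline{c}$ in the support $|\Sigma|$, and
\begin{equation}\label{product}
y^{c}\cdot y^{c'}=\begin{cases}
y^{c+c'}&\text{if $\overline{c}$ and $\overline{c}'$ lie in a common
cone of $\Sigma$},\\
0&\text{otherwise}.\end{cases}
\end{equation}
If $\overline{c}=\sum_{\rho_{i}\subseteq\sigma}a_{i}\overline{b}_{i}$
lies in the cone $\sigma$, then $\deg y^{c}=\sum a_{i}$. The
condition $\overline{c}\in|\Sigma|$ is automatic for a complete fan.
For other fans it is needed to give $y^{c}$ a degree and to make
$y^{0}$ the identity.

\begin{thm}[{\cite[Theorem 1.1]{J}}]\label{main}
For every extended stacky fan $\Se$, every smooth variety $B$ and
every principal $(\C^{\times})^{m}$-bundle $P\to B$, there is an
isomorphism of $\Q$-graded rings
$$A^{*}_{orb}\left({}^{P}\X(\Se)\right)\cong
\frac{A^{*}(B)\otimes\Q[N]^{\Se}}
{\left(c_{1}(\xi_{\theta})+\sum_{i=1}^{n}\theta(b_{i})y^{b_{i}}
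\right)_{\theta\in M}}.$$
\end{thm}

To prove it, we attach a monomial to every element $g\in G$ of finite
order, whether or not $g$ has a fixed point. If $g$ acts on $\C^{m}$
with eigenvalues $e^{2\pi\sqrt{-1}w_{i}}$, $0\leq w_{i}<1$, the
monomial is $x_{1}^{w_{1}}\cdots x_{m}^{w_{m}}g$. These monomials are
a basis of an algebra over $A^{*}(B)[x_{1},\ldots,x_{m}]$, and we
send each of them to the fundamental class of its sector. Excision
shows that this map is onto and gives its kernel. The degree of one
line bundle on $\PP^{1}$ shows that it is multiplicative. Taking
logarithms in the definition of $G$ identifies the quotient with the
ring in the theorem.

The proof in \cite{J} indexes the sectors by box elements and
identifies each with the toric stack bundle of a quotient stacky fan.
It then passes to coarse moduli spaces, applies the theorem of
Sankaran and Uma \cite{SU}, and constructs a pair of inverse maps for
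each sector. The product is checked case by case, with the
obstruction ranks and the main case taken from \cite{BCS}. The
shortest treatments we know concern the case where $B$ is a point.
Goldin, Holm and Knutson \cite{GHK} treat symplectic toric orbifolds
by means of Kirwan surjectivity. Coleman and Edidin \cite{CE},
assuming that the image of $\beta^{e}$ contains the torsion of $N$,
combine excision with the box description of the inertia stack from
\cite{BCS} and the logarithmic trace of \cite{EJK}. The proof below
needs no box elements, quotient fans or coarse spaces. It computes
all products at once, and it quotes no formula for a toric Chow ring
or for an obstruction bundle.

Its ingredients do have precedents. The excision argument is the
relative form of \cite[Proposition 2.1]{CE}; see also \cite{Su}.
Working with the sectors of the ambient vector space is an idea of
\cite{GHK}. Fractional exponents appear there and in the twist
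factors of Chen and Hu \cite{CH}. The product rule of Proposition
\ref{carry} is known in several forms \cite{BCS,CH,GHK,EJK,KLWX}, and
Lemma \ref{curve} is a case of the Chevalley-Weil formula \cite{CW}.
The pairs $(a,c)$ in (\ref{pairs}) occur in the refined fan sequence
of \cite[Section 2.4]{CCIT}. What we add is the use of a single
monoid, described both through $G$ and through $N$, whose algebra has
the two sides of Theorem \ref{main} as quotients by the same ideal.

Section 2 introduces this monoid. Section 3 describes the sectors of
the bundle and recalls the definition of the orbifold product. The
theorem is proved in Section 4. Section 5 contains two examples, and
Section 6 applies the argument to integer coefficients.

We work over $\C$, and Chow groups have rational coefficients except
in Section 6. The Chow ring of a smooth quotient stack $[Y/G]$ is the
equivariant Chow ring $A^{*}_{G}(Y)$ of Edidin and Graham \cite{EG}.
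Besides the projection and projective bundle formulas, we use three
standard facts, which hold equivariantly by \cite[Section 2]{EG}.
Pull-back to a vector bundle is an isomorphism (homotopy invariance).
For a closed invariant $Y'\subseteq Y$, the sequence
$A^{G}_{*}(Y')\to A^{G}_{*}(Y)\to A^{G}_{*}(Y\setminus Y')\to0$ is
exact (excision). The zero locus of a transverse invariant section of
a vector bundle represents its top Chern class.

%%% ------------------------------------------------------------------
\section{The Extended Stacky Fan and Its Monoid.}

In this section we recall $Z$ and $G$, and rewrite the deformed group
ring in terms of $G$. We put $\ee(t)=e^{2\pi\sqrt{-1}t}$ and apply
$\ee$ to vectors coordinatewise. The support of a vector $a$ is
$\supp a=\{i:a_{i}\neq0\}$.

Let $K$ be the collection of the sets $\{i\leq
n:\rho_{i}\subseteq\sigma\}$, $\sigma\in\Sigma$, regarded as subsets
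of $\{1,\ldots,m\}$. Since $\Sigma$ is simplicial, $K$ is closed
under taking subsets. By definition
$$Z=\left\{z\in\C^{m}:\{i:z_{i}=0\}\in K\right\}.$$
Choose a presentation
$0\to\Z^{r}\stackrel{Q}{\to}\Z^{d+r}\to N\to0$ and a lift
$D:\Z^{m}\to\Z^{d+r}$ of $\beta^{e}$. The character group
$\widehat{G}$ of $G$ is defined to be the Gale dual group, that is,
the cokernel of the transpose of $[D\;Q]$. Equivalently,
\begin{equation}\label{group}
G=\ker\left([D\;Q]:(\C^{\times})^{m+r}\longrightarrow
(\C^{\times})^{d+r}\right).
\end{equation}
The group acts on $\C^{m}$ through its first $m$ coordinates
$\alpha=(\chi_{1},\ldots,\chi_{m})$. (These $Z$, $G$, $\alpha$ are
written $Z^{e}$, $G^{e}$, $\alpha^{e}$ in \cite{J}.) The snake lemma
gives the exact sequence
$M\to\Z^{m}\to\widehat{G}\to\mathrm{Ext}^{1}(N,\Z)\to0$ of
\cite[Section 2]{BCS}, in which $\theta\mapsto(\theta(b_{i}))_{i}$
and $e_{i}\mapsto\chi_{i}$. The Ext group is finite, so
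\begin{equation}\label{characters}
\widehat{G}\otimes\Q=\bigoplus_{i=1}^{m}\Q\chi_{i}\Big/
\Big\langle\sum_{i=1}^{m}\theta(b_{i})\chi_{i}:\theta\in
M\Big\rangle.
\end{equation}

Let $\Gamma\subseteq G$ be the subgroup of all elements of finite
order, and consider the monoid
$$\Lambda=\{(a,g)\in\Q_{\geq0}^{m}\times\Gamma:\alpha(g)=\ee(a)\}.$$
We write $x^{a}g$ for the basis element of $\Q[\Lambda]$
corresponding to $(a,g)$, and give it degree $\sum a_{i}$. Thus
$x^{a}g\cdot x^{a'}g'=x^{a+a'}gg'$. Put $x_{i}=x^{e_{i}}1$. The
monomials $x^{a}g$ with $\supp a\notin K$ span an ideal
$\mathfrak{n}$.

\begin{prop}\label{monoid}
There is an isomorphism of graded rings
$\Q[\Lambda]/\mathfrak{n}\cong\Q[N]^{\Se}$ which sends $x_{i}$ to
$y^{b_{i}}$ for $i\leq n$ and to $0$ for $i>n$.
\end{prop}

\begin{pf}
Consider the pairs $(a,u)\in\Q^{m}_{\geq0}\times\Q^{r}$ for which
$v=Da+Qu$ is integral. By (\ref{group}), the map
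$(a,u)\mapsto(a,\ee(a,u))$ identifies these pairs, with $u$ taken
modulo $\Z^{r}$, with $\Lambda$. Now $Q$ is injective and $Q(\Q^{r})$
is the kernel of $\Q^{d+r}\to N_{\Q}$. So for fixed $a$, choosing $u$
is the same as choosing $v\in\Z^{d+r}$ with image $\sum
a_{i}\overline{b}_{i}$ in $N_{\Q}$. Taking $u$ modulo $\Z^{r}$
replaces $v$ by its class $c\in N$. We obtain an isomorphism of
monoids
\begin{equation}\label{pairs}
\Lambda\cong\Big\{(a,c)\in\Q_{\geq0}^{m}\times N:
\overline{c}=\sum_{i=1}^{m}a_{i}\overline{b}_{i}\Big\}
\end{equation}
which preserves $a$ and sends $(e_{i},1)$ to $(e_{i},b_{i})$.

Each point of $|\Sigma|$ lies in the relative interior of exactly one
cone, and that cone is simplicial. Hence the point equals $\sum
a_{i}\overline{b}_{i}$ for exactly one $a\geq0$ with $\supp a\in K$.
So $(a,c)\mapsto y^{c}$ is a degree-preserving bijection between the
monomial bases of $\Q[\Lambda]/\mathfrak{n}$ and $\Q[N]^{\Se}$. For
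two such basis elements, $\supp(a+a')=\supp a\cup\supp a'$ belongs to
$K$ exactly when $\overline{c}$ and $\overline{c}'$ lie in a common
cone. This is the rule (\ref{product}).
\end{pf}

%%% ------------------------------------------------------------------
\section{The Toric Stack Bundle and Its Sectors.}

In this section we place all sectors of $\X$ inside one vector bundle
over $B$. Let $P_{1},\ldots,P_{m}$ be the line bundles associated to
$P$ and the coordinate characters, so that
$\xi_{\theta}=\bigotimes_{i}P_{i}^{\otimes\theta(b_{i})}$. Let $G$
act trivially on $B$, and let $\LL_{i}$ be $P_{i}$ with $G$ acting on
the fibres by $\chi_{i}$. Pull-backs of $\LL_{i}$ keep the same name.
Then $\X=[U/G]$, where
$$U=P\times_{(\C^{\times})^{m}}Z\quad\text{is open in}\quad
V=\LL_{1}\oplus\cdots\oplus\LL_{m}.$$
The coordinate $z_{i}$ is an invariant section of $\LL_{i}$ over $V$.
For any $I\subseteq\{1,\ldots,m\}$ put
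$$V_{I}=\{z_{i}=0\text{ for all }i\in I\},\qquad U_{I}=U\cap V_{I}.$$
We allow $U_{I}$ to be empty, as it is when $I\notin K$.

A point of $U$ whose vanishing coordinates form the set $I\in K$ has
stabilizer $\bigcap_{i\notin I}\ker\chi_{i}$. The $\overline{b}_{i}$
with $i\in I$ are linearly independent, so by (\ref{characters}) the
$\chi_{i}$ with $i\notin I$ span $\widehat{G}\otimes\Q$. The
stabilizer is therefore finite. So $\X$ is a smooth Deligne-Mumford
stack, and only finitely many elements of $G$ have fixed points, all
of them in $\Gamma$. Since $G$ is abelian, the inertia stack and the
double inertia stack are
$$\coprod_{g\in\Gamma}[U^{g}/G]\qquad\text{and}\qquad
\coprod_{g,h\in\Gamma}[U^{g,h}/G],\quad U^{g,h}=U^{g}\cap U^{h}.$$
For $g\in\Gamma$ define $w(g)\in[0,1)^{m}$ by $\alpha(g)=\ee(w(g))$.
Then $U^{g}=U_{\supp w(g)}$.

Regard $T\X$ as an equivariant bundle on $U$. It is described by the
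exact sequences
\begin{equation}\label{tangent}
\begin{gathered}
0\to\mathrm{Lie}(G)\otimes\OO_{U}\to TU\to T\X\to0,\\
0\to\LL_{1}\oplus\cdots\oplus\LL_{m}\to TU\to TB|_{U}\to0.
\end{gathered}
\end{equation}
Stabilizers act trivially on $\mathrm{Lie}(G)$ and on $TB$. Hence the
age of $g$ along $U^{g}$ is $\sum_{i}w_{i}(g)$.

For $g,h\in\Gamma$, put $H=\langle g,h\rangle$ and
$(g_{1},g_{2},g_{3})=(g,h,(gh)^{-1})$. Let $q:C\to\PP^{1}$ be the
Galois $H$-cover with monodromy $g_{1},g_{2},g_{3}$ at three points
$p_{1},p_{2},p_{3}$, unramified elsewhere. This means that $g_{j}$
generates the stabilizer of each point over $p_{j}$, and acts on its
tangent line by $\ee(1/\nu_{j})$, where $\nu_{j}$ is the order of
$g_{j}$. In this notation the definition of the orbifold Chow ring
\cite{CR,AGV}, as used in \cite{BCS,J}, reads as follows.

\begin{defn}\label{orbifold}
We have $A^{*}_{orb}(\X)=\bigoplus_{g\in\Gamma}A^{*}_{G}(U^{g})$,
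with the degrees in each summand raised by the age of $g$. The
obstruction bundle on $[U^{g,h}/G]$ is
$$O_{g,h}=\left(T\X|_{U^{g,h}}\otimes H^{1}(C,\OO_{C})\right)^{H},$$
where $H$ acts on both factors and the $G$-structure comes from the
first. If $\iota:U^{g,h}\to U^{gh}$ is the inclusion, the product of
$\gamma\in A^{*}_{G}(U^{g})$ and $\delta\in A^{*}_{G}(U^{h})$ is
$$\gamma\cup_{orb}\delta=\iota_{*}\left(\gamma|_{U^{g,h}}\cdot
\delta|_{U^{g,h}}\cdot c_{top}(O_{g,h})\right).$$
\end{defn}

We write $1_{g}$ for the fundamental class in $A^{*}_{G}(U^{g})$. It
is zero if $U^{g}$ is empty.

%%% ------------------------------------------------------------------
\section{The Orbifold Chow Ring.}

In this section we construct a surjection from
$A^{*}(B)\otimes\Q[\Lambda]$ to $A^{*}_{orb}(\X)$, find its kernel,
and show that it respects products.

\subsection{The Module Structure.}

Let $R=A^{*}(B)[x_{1},\ldots,x_{m}]$, and map $R$ to $A^{*}_{G}(B)$
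by $x_{i}\mapsto c_{1}^{G}(\LL_{i})$. By pull-back, $R$ acts on
$A^{*}_{G}(V_{I})$, on $A^{*}_{G}(U_{I})$ and on $A^{*}_{orb}(\X)$.
The projection formula shows that $\cup_{orb}$ is $R$-bilinear. Put
$$\ell_{\theta}=\sum_{i=1}^{m}\theta(b_{i})x_{i}-c_{1}(\xi_{\theta}),
\qquad\theta\in M.$$

\begin{lem}\label{base}
This map induces an isomorphism $R/(\ell_{\theta})_{\theta\in M}\cong
A^{*}_{G}(B)$.
\end{lem}

\begin{pf}
The group $G$ is a product of groups $\C^{\times}$ and $\mu_{\nu}$.
By definition, $A^{*}_{G}(B)$ is computed in any given degree on the
product of $B$ with one space for each factor, namely $\PP^{l}$ for
$\C^{\times}$ and $(\C^{l+1}\setminus0)/\mu_{\nu}$ for $\mu_{\nu}$,
where $l\gg0$. The first space adjoins a variable $t$ to the Chow
ring. The second is the complement of the zero section in
$\OO_{\PP^{l}}(-\nu)$, so by excision it adjoins a variable $t$ with
$\nu t=0$. Identifying characters with their first Chern classes, we
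get
\begin{equation}\label{sym}
A^{*}_{G}(B)=A^{*}(B)\otimes_{\Z}\Sym_{\Z}\widehat{G}.
\end{equation}
By (\ref{characters}), this is $A^{*}(B)[\chi_{1},\ldots,\chi_{m}]$
modulo the forms $\sum_{i}\theta(b_{i})\chi_{i}$. The change of
variables $x_{i}=\chi_{i}+c_{1}(P_{i})$ turns these forms into the
$\ell_{\theta}$.
\end{pf}

If $I$ and $J$ are disjoint, then $V_{I\cup J}$ is the zero locus in
$V_{I}$ of the transverse section $(z_{j})_{j\in J}$ of
$\bigoplus_{j\in J}\LL_{j}$. So the inclusion $\iota:V_{I\cup J}\to
V_{I}$ satisfies
\begin{equation}\label{push}
\iota_{*}\big(f\cdot[V_{I\cup J}]\big)=f\prod_{j\in J}x_{j}\cdot[V_{I}]
\qquad(f\in R).
\end{equation}
By restriction, the same formula holds for $U_{I\cup J}\to U_{I}$.

For $g\in\Gamma$ put $\epsilon_{g}=x^{w(g)}g\in\Q[\Lambda]$. Every
monomial $x^{a}g$ equals $x^{k}\epsilon_{g}$ for a unique
$k\in\Z^{m}_{\geq0}$, the integer part of $a$. Thus
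$A^{*}(B)\otimes\Q[\Lambda]$ is a free $R$-module with basis
$\{\epsilon_{g}\}$, and we may define an $R$-linear map
$$\Phi:A^{*}(B)\otimes\Q[\Lambda]\longrightarrow A^{*}_{orb}(\X),
\qquad\epsilon_{g}\longmapsto1_{g}.$$
It preserves degrees, because $\deg\epsilon_{g}$ is the age of $g$.

\begin{prop}\label{module}
The map $\Phi$ is surjective. Its kernel is the ideal generated by
$\mathfrak{n}$ and the $\ell_{\theta}$.
\end{prop}

\begin{pf}
The map is the direct sum of the maps $R\epsilon_{g}\to
A^{*}_{G}(U^{g})$. Fix $g$ and put $I=\supp w(g)$, so that
$U^{g}=U_{I}$. The complement of $U_{I}$ in $V_{I}$ is the union of
the $V_{I\cup J}$, where $J$ is disjoint from $I$ and $I\cup J\notin
K$. (The set $J=\emptyset$ occurs when $I\notin K$.) Each of $V_{I}$
and $V_{I\cup J}$ is an equivariant vector bundle over $B$, so its
equivariant Chow ring is $R/(\ell_{\theta})$ by Lemma \ref{base}. The
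Chow group of a finite union of closed sets is generated by those of
its members. So excision and (\ref{push}) give
$$A^{*}_{G}(U^{g})=R\Big/\Big((\ell_{\theta})+
\Big(\prod_{j\in J}x_{j}:I\cap J=\emptyset,\ I\cup J\notin
K\Big)\Big).$$
A monomial $x^{k}$ is divisible by one of these products exactly when
$I\cup\supp k\notin K$. Since $I\cup\supp k=\supp(k+w(g))$, this says
that $x^{k}\epsilon_{g}\in\mathfrak{n}$. Now sum over $g$.
\end{pf}

\subsection{The Orbifold Cup Product.}

Fix $g,h\in\Gamma$, and let $H$ and $q:C\to\PP^{1}$ be as in Section
3.

\begin{lem}\label{curve}
Let $\chi$ be a character of $H$, and write $\chi(g_{j})=\ee(u_{j})$
with $0\leq u_{j}<1$. Then $(\chi\otimes H^{1}(C,\OO_{C}))^{H}$ has
dimension $1$ if $u_{1}+u_{2}>1$, and is zero otherwise.
\end{lem}

\begin{pf}
Since $q$ is finite and taking invariants is exact, the space is
$H^{1}(\PP^{1},F)$, where $F=(\chi\otimes q_{*}\OO_{C})^{H}$. The
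sections of $F$ are the functions $f$ with $f(\eta p)=\chi(\eta)f(p)$
for all $\eta\in H$. Take a small disc with coordinate $t$ centred at
$p_{j}$. Over it, $f$ is determined by its restriction to one
component of the preimage. This component is a disc with coordinate
$t^{1/\nu_{j}}$, which $g_{j}$ rotates by $\ee(1/\nu_{j})$. So the
restrictions that occur are exactly the functions $t^{u_{j}}\phi(t)$
with $\phi$ holomorphic. At an unramified point the same holds with
exponent $0$.

Hence $F$ is a line bundle, and multiplication of functions
identifies $F^{\otimes|H|}$ with
$\OO_{\PP^{1}}(-\sum_{j}|H|u_{j}p_{j})$. So $\deg
F=-(u_{1}+u_{2}+u_{3})$. This integer is $-2$ if $u_{1}+u_{2}>1$, and
is $0$ or $-1$ otherwise. The lemma follows from the cohomology of
line bundles on $\PP^{1}$.
\end{pf}

\begin{prop}\label{carry}
For all $g,h\in\Gamma$ we have
$$1_{g}\cup_{orb}1_{h}=x^{w(g)+w(h)-w(gh)}\cdot1_{gh}.$$
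\end{prop}

\begin{pf}
Put $s_{i}=w_{i}(g)+w_{i}(h)\in[0,2)$, so that $w_{i}(gh)$ is the
fractional part of $s_{i}$. Restrict the sequences (\ref{tangent}) to
$U^{g,h}$ and apply the exact functor $(-\otimes
H^{1}(C,\OO_{C}))^{H}$. By Lemma \ref{curve}, it kills
$\mathrm{Lie}(G)$, $TB$ and the $\LL_{i}$ with $s_{i}\leq1$, and it
takes each remaining $\LL_{i}$ to $\LL_{i}$. Therefore
$O_{g,h}\cong\bigoplus_{s_{i}>1}\LL_{i}$.

Next, $U^{gh}=U_{I}$ and $U^{g,h}=U_{I\cup J}$, where
$I=\{i:s_{i}\neq0,1\}$ and $J=\{i:s_{i}=1\}$. So (\ref{push}) gives
$$1_{g}\cup_{orb}1_{h}
=\iota_{*}\Big(\prod_{s_{i}>1}x_{i}\cdot[U^{g,h}]\Big)
=\prod_{s_{i}\geq1}x_{i}\cdot1_{gh},$$
whether or not $U^{g,h}$ is empty. The exponent of $x_{i}$ here is
$\lfloor s_{i}\rfloor=s_{i}-w_{i}(gh)$.
\end{pf}

\subsection*{Proof of Theorem \ref{main}:}

In $\Q[\Lambda]$ we have
$\epsilon_{g}\epsilon_{h}=x^{w(g)+w(h)-w(gh)}\epsilon_{gh}$. By
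Proposition \ref{carry} and $R$-bilinearity, $\Phi$ is a homomorphism
of graded rings. Propositions \ref{module} and \ref{monoid} now give
isomorphisms of graded $A^{*}(B)$-algebras
\begin{equation}\label{final}
A^{*}_{orb}(\X)\cong
\frac{A^{*}(B)\otimes(\Q[\Lambda]/\mathfrak{n})}
{(\ell_{\theta})_{\theta\in M}}
\cong\frac{A^{*}(B)\otimes\Q[N]^{\Se}}
{\left(\sum_{i=1}^{n}\theta(b_{i})y^{b_{i}}-c_{1}(\xi_{\theta})
\right)_{\theta\in M}}.
\end{equation}
Multiplication by $(-1)^{p}$ on $A^{p}(B)$ is a graded ring
automorphism of $A^{*}(B)$ that changes the sign of every
$c_{1}(\xi_{\theta})$. It carries the last ring to the one in the
theorem. $\square$

%%% ------------------------------------------------------------------
\section{Two Examples.}

In this section we illustrate the isomorphism (\ref{final}), first
for gerbes and then for a bundle with a nonzero obstruction bundle.

\begin{example}
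Let $N$ be finite. Then $n=0$, $K=\{\emptyset\}$, and $\X$ is a gerbe
over $B$ with group $\mu=\ker\alpha$. The monomials outside
$\mathfrak{n}$ are the $x^{0}g$ with $g\in\mu$, and (\ref{pairs})
identifies $\mu$ with $N$. Since $M=0$, the orbifold Chow ring is the
group algebra $A^{*}(B)[N]$, as in \cite[Section 5]{J}.
\end{example}

\begin{example}
Let $N=\Z$, $m=n=2$, $b_{1}=3$ and $b_{2}=-1$. Then $G=\C^{\times}$
acts with weights $(1,3)$, and $\X$ is a $\PP(1,3)$-bundle. For
$\omega=\ee(1/3)$ we have $w(\omega)=(1/3,0)$, and
$$1_{\omega}\cup_{orb}1_{\omega}=1_{\omega^{2}},\qquad
1_{\omega}\cup_{orb}1_{\omega^{2}}=x_{1},\qquad
1_{\omega^{2}}\cup_{orb}1_{\omega^{2}}=x_{1}1_{\omega}.$$
The factor $x_{1}$ comes from the push-forward in the second product
and from the obstruction bundle in the third. Put $u=1_{\omega}$ and
$\xi=P_{1}^{\otimes3}\otimes P_{2}^{-1}$. The relations are
$ux_{2}=0$ and $3u^{3}-x_{2}=c_{1}(\xi)$, so
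$$A^{*}_{orb}(\X)\cong A^{*}(B)[u]/(3u^{4}-c_{1}(\xi)u),\qquad
\deg u=1/3.$$
\end{example}

%%% ------------------------------------------------------------------
\section{Application.}

In this section we take Definition \ref{orbifold} with integer
coefficients. When $B$ is a point, the resulting ring was computed in
\cite{JT,CE} under additional hypotheses on the stacky fan. Put
$$S=A^{*}(B;\Z)\otimes\Sym_{\Z}\widehat{G},\qquad
\lambda_{i}=\chi_{i}+c_{1}(P_{i})\in S.$$

\begin{prop}
For every toric stack bundle $\X={}^{P}\X(\Se)$ over a smooth variety
$B$, there is an isomorphism of $\Q$-graded $S$-algebras
$$A^{*}_{orb}(\X;\Z)\cong\frac{S\otimes\Z[N]^{\Se}}
{(y^{b_{1}}-\lambda_{1},\ldots,y^{b_{n}}-\lambda_{n},\
\lambda_{n+1},\ldots,\lambda_{m})}.$$
\end{prop}

\begin{pf}
Formula (\ref{sym}) holds over $\Z$, so $A^{*}_{G}(B;\Z)=S$. Rational
coefficients were used only in the step of Lemma \ref{base} that
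follows (\ref{sym}). Replace $R$ by $S[x_{1},\ldots,x_{m}]$ and the
$\ell_{\theta}$ by the elements $x_{i}-\lambda_{i}$, so that the
lemma holds trivially. The proofs of Propositions \ref{module} and
\ref{carry} then show that $A^{*}_{orb}(\X;\Z)$ is the quotient of
$S\otimes\Z[\Lambda]$ by $\mathfrak{n}$ and the $x_{i}-\lambda_{i}$.
The isomorphism of Proposition \ref{monoid} matches monomial bases,
so it also holds over $\Z$ and gives the result.
\end{pf}

For instance, take $N=\Z/\nu\Z$, $m=1$ and $b_{1}=1$. Then
$\widehat{G}=\Z u$ with $\chi_{1}=-\nu u$, and the ring is
$A^{*}(B;\Z)[u,y]/(\nu u-c_{1}(P_{1}),\,y^{\nu}-1)$. So the integral
presentation retains the line bundle that defines the gerbe, which
disappears from the rational one in Example 1.

\begin{thebibliography}{99}

\bibitem{AGV} D. Abramovich, T. Graber and A. Vistoli, Algebraic
orbifold quantum products, in \emph{Orbifolds in mathematics and
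physics}, Contemp. Math. 310 (2002), 1--24.

\bibitem{BCS} L. Borisov, L. Chen and G. Smith, The orbifold Chow
ring of toric Deligne-Mumford stacks, \emph{J. Amer. Math. Soc.} 18
(2005), 193--215.

\bibitem{CH} B. Chen and S. Hu, A deRham model for Chen-Ruan
cohomology ring of abelian orbifolds, arXiv:math/0408265.

\bibitem{CR} W. Chen and Y. Ruan, A new cohomology theory of
orbifold, \emph{Comm. Math. Phys.} 248 (2004), 1--31.

\bibitem{CW} C. Chevalley and A. Weil, \"Uber das Verhalten der
Integrale 1. Gattung bei Automorphismen des Funktionenk\"orpers,
\emph{Abh. Math. Sem. Univ. Hamburg} 10 (1934), 358--361.

\bibitem{CCIT} T. Coates, A. Corti, H. Iritani and H.-H. Tseng,
Hodge-theoretic mirror symmetry for toric stacks, arXiv:1606.07254.

\bibitem{CE} T. Coleman and D. Edidin, Inertial Chow rings of toric
stacks, arXiv:1612.07107.

\bibitem{EG} D. Edidin and W. Graham, Equivariant intersection
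theory, \emph{Invent. Math.} 131 (1998), 595--634.

\bibitem{EJK} D. Edidin, T. Jarvis and T. Kimura, Logarithmic trace
and orbifold products, arXiv:0904.4648.

\bibitem{GHK} R. Goldin, T. Holm and A. Knutson, Orbifold cohomology
of torus quotients, arXiv:math/0502429.

\bibitem{J} Y. Jiang, The orbifold cohomology ring of simplicial
toric stack bundles, \emph{Illinois J. Math.} 52 (2008), 493--514.
We refer to the April 2005 version, arXiv:math/0504563.

\bibitem{JT} Y. Jiang and H.-H. Tseng, The integral (orbifold) Chow
ring of toric Deligne-Mumford stacks, arXiv:0707.2972.

\bibitem{KLWX} Q. Kuang, Y. Liu, R. Webb and W. Xu, Stringy Chow
rings and weighted blow ups, arXiv:2502.00259.

\bibitem{SU} P. Sankaran and V. Uma, Cohomology of toric bundles,
\emph{Comment. Math. Helv.} 78 (2003), 540--554.

\bibitem{Su} S. Suzuki, The integral Chow ring of smooth non-strict
toric stacks, arXiv:2604.01677.

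\end{thebibliography}

\end{document}
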